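# A Short Proof that Linear Arrow–Debreu Markets Can Be Solved Combinatorially in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan and Mehlhorn gave a combinatorial algorithm that computes an exact equilibrium of a linear Arrow–Debreu market with $n$ agents and integer utilities at most $U$ in time $O(n^{10}\log^2(nU))$. We give a short, self-contained proof of this theorem. Our ascending-price algorithm solves no flow problems, because spending is given by an explicit formula. One inequality covers all rounds, and ordinary rounding keeps the numbers short. The running time is $O(n^7\log n\,\log^2(nU))$, which is within the best weakly polynomial bound previously known for a combinatorial algorithm.

## 1. Introduction

There are $n\ge2$ agents, and agent $i$ owns one unit of the divisible good $i$. Her utility for a unit of good $j$ is an integer $u_{ij}\in[0,U]$. Let $E=\{(i,j):u_{ij}>0\}$ and $m=|E|$. We view $E$ as a directed graph on the agents. As usual, we assume that every agent likes some good, so $n\le m\le n^2$.

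An *equilibrium* consists of prices $p_j>0$ and payments $f_{ij}\ge0$ such that

$$\sum_j f_{ij}=p_i\ \text{ for all } i,\qquad \sum_i f_{ij}=p_j\ \text{ for all } j, \tag{1}$$

and $f_{ij}>0$ only if $u_{ij}/p_j=\max_k u_{ik}/p_k$. Agent $i$ receives the fraction $f_{ij}/p_j$ of good $j$.

**Theorem.** *An equilibrium exists if and only if every agent lies on a directed cycle of $E$, where loops count as cycles. In that case a combinatorial algorithm computes an exact equilibrium with*

$$O\big(n^4m\log n\,\log(nU)\big)$$

*arithmetic operations on integers of $O(n\log(nU))$ bits.*

In the RAM model of [DGM], an operation on $L$-bit integers costs $O(L)$, and the running time is $O(n^5m\log n\,\log^2(nU))$. With schoolbook arithmetic on words of $\Theta(\log(nU))$ bits it is $O(n^6m\log n\,\log(nU))$. Both bounds are $O(n^{10}\log^2(nU))$, so the theorem contains that of Duan and Mehlhorn [DM].

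The algorithm is combinatorial in the same sense as theirs. It sorts surpluses, raises a set of prices by a common factor until an event occurs, and finishes with Gaussian elimination. It calls no linear or convex programming solver.

### Previous results

The existence criterion is due to Gale [Ga], and Eaves [Ea] gave a finite algorithm. Jain [Ja] and Ye [Ye] obtained polynomial time with the ellipsoid and interior-point methods, respectively. Devanur, Garg and Végh [DGV] gave a convex program that yields a concise proof of existence and rationality.

The first combinatorial polynomial algorithm is that of [DM]. Duan, Garg and Mehlhorn [DGM] repaired an overlooked case in its analysis and refined it to $O(n^4\log(nU))$ rounds and time $O(n^7\log^3(nU))$. Chaudhury and Mehlhorn [CM] extended this to general endowments. Garg and Végh [GV] used a variant of [DM] as a subroutine in a strongly polynomial algorithm. We do not claim strong polynomiality.

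All these combinatorial algorithms compute a *balanced flow* [DPSV] in every round. This is a maximum flow that minimizes the $\ell_2$-norm of the surpluses.

The closest work to ours, and the simplest earlier analysis of this kind that we know, is by Bei, Garg and Hoefer [BGH]. For gross-substitutes markets with Lipschitz demand, they analyze price raising using only homogeneity and monotonicity. Linear markets have discontinuous demand, so that analysis does not cover them. For these markets [BGH] return to $\ell_2$-minimizing demands and control bit lengths with a "ratio graph".

### What is new

1. **No flow computations.** We give each buyer a label of her own and make spending an explicit piecewise linear function of the labels. Buyers and goods are then treated alike. Equality graphs, maximum flows and balanced flows are not needed.
2. **One progress inequality.** We raise labels until some excess reaches a threshold fixed in advance. Progress can then be bounded node by node. This replaces the case analysis over four or five types of buyers in [DM, DGM, CM], and it directly gives $O(n^4\log(nU))$ rounds.
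3. **No separate finite-precision algorithm.** There are no equality edges to preserve, so we simply round the labels to a grid. The utilities are neither approximated nor perturbed.

Several ideas are borrowed. Raising prices above the first gap in the surpluses, keeping a good at price 1, and bounding ratios of consecutive prices come from [DM]. The squared-surplus potential comes from [DPSV], and combining it with the product of the prices appears in [DGM, GV]. Our use of homogeneity and monotonicity follows [BGH]. The buyer labels are the inverse bang-per-buck variables of [DGV], and formula (2) below is the classical quadratic-penalty treatment of their constraints. The last step is the standard rounding to a vertex (see [Sc]) with Edmonds' integer pivoting [Ed]. All of these ingredients are proved below in the form we need.

## 2. The algorithm

Until Section 6 we assume that $E$ is strongly connected. Put

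$$N=2n\ge4,\qquad \varepsilon=(NU)^{-3N},\qquad s^+=\max(s,0).$$

We use a network with $N$ nodes: a *buyer* $b_i$ and a *good* $c_i$ for each agent $i$. Each node $v$ has a positive *label* $y_v$. The label of $c_j$ is its price $p_j$. The label of $b_i$ is written $q_i$, and is the amount she offers per unit of utility.

The labels determine the flow of money. An arc $c_i\to b_i$ carries the income $p_i$. For $(i,j)\in E$, an arc $b_i\to c_j$ carries

$$f_{ij}=\frac{(u_{ij}q_i-p_j)^+}{\varepsilon^2}. \tag{2}$$

We set $f_{ij}=0$ outside $E$. The *excess* $z_v=z_v(y)$ of a node is its inflow minus its outflow:

$$z_{b_i}=p_i-\sum_jf_{ij},\qquad z_{c_j}=\sum_if_{ij}-p_j .$$

The excesses are continuous in $y$ and sum to zero. They have three further properties.

* **(H)** $z(\lambda y)=\lambda z(y)$ for $\lambda>0$.
* **(M)** Raising labels other than $y_v$ does not decrease $z_v$. Indeed, the flow on each arc is nondecreasing in the label of its tail and nonincreasing in the label of its head.
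* **(L)** Raising each label by at most $\varepsilon^4$ changes each excess by at most $NU\varepsilon^2$. Indeed, a node meets at most $N$ arcs, and the flow on each changes by at most $U\varepsilon^2$.

> **Algorithm.** Start with all $p_j=1$ and all $q_i=1/U$. While some $|z_v|>\varepsilon$, perform the following *round*.
>
> 1. **Find a gap.** Let $Z=\max_v z_v$ and $g=Z/(4N)$. Let $t=Z-2kg$, where $k\ge1$ is the least integer such that no excess lies in $(t-g,t+g)$. Let $S=\{v:z_v>t\}$.
> 2. **Raise.** Multiply the labels in $S$ by $1+\delta$, where $\delta$ grows from $0$ until some excess equals $t$ or $\delta=1/N$.
> 3. **Round.** Round the labels in $S$ up to multiples of $\varepsilon^4$.
>
> After the loop, pivot to an exact equilibrium as in Section 4.

Labels never decrease. Between rounds they are all multiples of $\varepsilon^4$.

## 3. The number of rounds

Within a round, let $z$, $z'$ and $z''$ be the excess vectors at the start, after Step 2 and after Step 3.

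**Lemma 1.** *In every round:*

* (a) *$t\ge Z/2>0$, the set $S$ is nonempty, and $z_v-t\le\frac{|S|}{N}z_v$ for $v\in S$.*
* (b) *$z_v\le z'_v\le t$ for $v\notin S$, and $t\le z'_v\le(1+\delta)z_v$ for $v\in S$.*
* (c) *$|z''_v-z'_v|\le Z/N^{10}$ for all $v$.*

*Proof.* The excesses sum to zero and some $|z_v|>\varepsilon$, so $Z\ge\varepsilon/N$.

(a) The intervals tried in Step 1 are disjoint and do not contain $Z$. Each of the $k-1$ rejected intervals lies above $t$ and contains an excess. Counting also a node of excess $Z$, we get $k\le|S|\le N$. Hence

$$Z-t=2kg\le\frac{|S|}{N}\cdot\frac Z2 .$$

This gives $t\ge Z/2$. The last claim follows because $Z/2\le z_v\le Z$ on $S$.

(b) By continuity, no excess passes $t$ during Step 2. For $v\notin S$, (M) gives $z'_v\ge z_v$. For $v\in S$, imagine also multiplying the labels outside $S$ by $1+\delta$. By (M) this does not decrease the excess of $v$, and by (H) that excess becomes $(1+\delta)z_v$.

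(c) By (L), the change is at most $NU\varepsilon^2\le N^2U\varepsilon Z\le Z/N^{10}$. ∎

**Lemma 2.** *Initially and after every round:*

* (a) *some node has negative excess, and every such node is a good of price 1;*
* (b) *all labels are at most $(NU)^n$.*

*Proof.* (a) Initially $f=0$, so buyers have excess $1$ and goods have excess $-1$. After a round, every $v\in S$ has $z''_v\ge Z/2-Z/N^{10}>0$ by Lemma 1. So some node has negative excess, and every such node lies outside $S$. Its label did not change, and by (M) its excess was already negative. The claim follows by induction.

(b) By (a), the lowest price is 1. Let $\theta<\theta'$ be consecutive values among the prices. We show that $\theta'\le NU\theta$.

Let $T=\{j:p_j\ge\theta'\}$. By strong connectivity there is a pair $(i,k)\in E$ with $i\in T$ and $k\notin T$. Let $s=\sum_{j\in T}f_{ij}$. By (a), each good in $T$ receives at least its price, and no buyer spends more than her income. Therefore

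$$\sum_{j\in T}p_j\ \le\ s+\sum_{\ell\ne i}p_\ell\ \le\ s+\sum_{j\in T}p_j-p_i+n\theta ,$$

that is, $p_i-s\le n\theta$.

If $s=0$, then $\theta'\le p_i\le n\theta$. If $s>0$, then (2) gives $\theta'\le p_j<Uq_i$ for some $j\in T$. Also $f_{ik}\le p_i-s\le n\theta$, so (2) gives $q_i\le p_k+\varepsilon^2f_{ik}\le2\theta$. Thus $\theta'\le2U\theta$. In both cases $\theta'\le NU\theta$.

It follows that all prices are at most $(NU)^{n-1}$. Finally, every buyer $i$ likes some good $k$, so $q_i\le p_k+\varepsilon^2f_{ik}\le p_k+p_i\le(NU)^n$. ∎

We measure progress by

$$\Phi=\sum_v(z_v^+)^2,$$

and write $\Phi'$ and $\Phi''$ for its values at $z'$ and $z''$. The next lemma says that $\Phi$ shrinks by a fixed factor, up to a loss proportional to the growth of the labels.

**Lemma 3.** *In every round, with $\sigma=\delta|S|/N$,*

$$\ln\Phi''\le\ln\Phi+4\sigma-\frac1{32N^3}.$$

*Proof.* Let $h(s)=(s^+)^2-2ts+t^2$. This function equals $(s-t)^2$ for $s\ge0$. It decreases on $(-\infty,t]$ and increases on $[t,\infty)$. Since excesses sum to zero,

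$$\Phi'-\Phi=\sum_v\big(h(z'_v)-h(z_v)\big).$$

By Lemma 1(b), the term of a node $v\notin S$ is at most $0$, and the term of a node $v\in S$ is at most

$$h\big((1+\delta)z_v\big)-h(z_v)=2\delta z_v(z_v-t)+\delta^2z_v^2\le3\sigma z_v^2 .$$

Here we used Lemma 1(a) and $\delta\le1/N\le|S|/N$. These upper bounds are nonnegative and sum to at most $3\sigma\Phi$.

If $\delta<1/N$, then some node has $z'_v=t$. Since $|z_v-t|\ge g$ and $t\ge g$, its term is $-h(z_v)\le-g^2$. Moreover $g^2\ge\Phi/(16N^3)$, because $\Phi\le NZ^2$. If instead $\delta=1/N$, then $\sigma\ge1/N^2\ge1/(16N^3)$. Either way,

$$\Phi'\le\Big(1+4\sigma-\frac1{16N^3}\Big)\Phi .$$

For Step 3, note that $\sqrt{\Phi'}\ge t\ge Z/2$. Lemma 1(c) and the triangle inequality give

$$\sqrt{\Phi''}\le\sqrt{\Phi'}+\sqrt N\,Z/N^{10}\le(1+N^{-9})\sqrt{\Phi'} .$$

Take logarithms, and use $\ln(1+x)\le x$ and $2N^{-9}\le1/(32N^3)$. ∎

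**Corollary 4.** *The loop ends after $O(n^4\log(nU))$ rounds.*

*Proof.* A round increases $\frac1N\sum_v\ln y_v$ by at least $\frac{|S|}N\ln(1+\delta)\ge\sigma/2$. By Lemma 3, it therefore decreases

$$\ln\Phi-\frac8N\sum_v\ln y_v$$

by at least $1/(32N^3)$. Initially this quantity equals $\ln n+4\ln U$. At the start of any round we have $\Phi\ge Z^2\ge(\varepsilon/N)^2$ and $y_v\le(NU)^n$, so the quantity is at least $-O(n\log(nU))$. ∎

## 4. An exact equilibrium

Let $F\subseteq E$ be the set of pairs with $f_{ij}>0$ when the loop ends. Consider the following linear system in unknowns $p_j$, $q_i$ and $f_{ij}$ for $(i,j)\in F$, with all other $f_{ij}$ set to zero:

$$p\ge1,\qquad f\ge0,\qquad \text{equations (1)},\qquad u_{ij}q_i\le p_j\ \text{ on }E,\qquad u_{ij}q_i\ge p_j\ \text{ on }F. \tag{3}$$

Every solution of (3) is an equilibrium. Indeed, if $f_{ij}>0$, then $q_i=p_j/u_{ij}>0$, and $u_{ik}/p_k\le1/q_i=u_{ij}/p_j$ for all $k$.

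Write (3) as $Aw\le r$, splitting each equation into two inequalities. Both $A$ and $r$ are integral. There are $O(m)$ rows and $d=N+|F|<N^2$ unknowns. The matrix $A$ has rank $d$, because $Aw=0$ forces $p=0$ and $f=0$, and then $q=0$.

**The loop almost solves the system.** The final values $w^0=(p,q,f)$ lie in

$$P=\{w:Aw\le r+\varepsilon\mathbf 1\}.$$

The equations (1) hold up to $\varepsilon$ by the stopping rule. By (2) and Lemma 2, $u_{ij}q_i-p_j\le\varepsilon^2f_{ij}\le\varepsilon^2p_i\le\varepsilon$. The remaining inequalities hold exactly.

**The minors of $A$ are at most $D=(2NU)^N$ in absolute value.** A determinant is bounded by the product of the $\ell_1$-norms of its rows. A nonsingular square submatrix of $A$ has at most $N$ rows from (1), each of norm at most $N$. It has at most $N$ rows of the form $\pm(u_{ij}q_i-p_j)$, since these involve only $N$ unknowns, and each has norm at most $2U$. Its other rows have norm 1.

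**Lemma 5.** *Let $B$ index $d$ linearly independent inequalities of $P$ that are all tight at some point $w\in P$. Then $w^*=A_B^{-1}r_B$ solves (3).*

*Proof.* We have $w=w^*+\varepsilon A_B^{-1}\mathbf 1$. So for each row $a$ of $A$, with right-hand side $r_a$,

$$aw^*-r_a=(aw-r_a)-\varepsilon\,aA_B^{-1}\mathbf 1\le\varepsilon\big(1+\|aA_B^{-1}\|_1\big).$$

Multiply by $|\det A_B|$ and apply Cramer's rule. The left side becomes an integer, and each of the $d$ entries of $aA_B^{-1}$ becomes, up to sign, a minor of $A$ or zero. The right side is thus at most $\varepsilon(d+1)D\le\varepsilon N^2(2NU)^N<1$. Hence $aw^*\le r_a$. ∎

**Finding $B$ takes $d$ pivots.** We maintain a point of $P$ and $d$ independent equations that determine it. Start with $w^0$ and the equations $w_k=w_k^0$.

For $k=1,\dots,d$, drop the $k$-th equation. The others define a line through the current point. Since $A$ has rank $d$, some row of $A$ is nonconstant on this line, so in at least one direction the line leaves $P$. Move in that direction to the last point in $P$, which may be the current point. There, an inequality of $P$ that is nonconstant on the line is tight. Make it the new $k$-th equation. Being nonconstant on the line, it is independent of the others.

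After $d$ steps all the equations come from $P$, and Lemma 5 gives an exact equilibrium.

## 5. Cost

**One round.** Computing and sorting the excesses takes $O(m+n\log n)$ operations. In Step 2, each excess is a piecewise linear function of $\delta$, with at most one breakpoint per incident arc. For each node, sort its breakpoints and scan the pieces, updating slope and intercept, to find the first $\delta$, if any, at which its excess equals $t$. Take the minimum of these values and $1/N$. A round thus takes $O(m\log n)$ operations.

By Lemma 2, the labels, flows and excesses at the start of a round are multiples of $\varepsilon^4$ of magnitude at most $\varepsilon^{-O(1)}$. So are the slopes and intercepts, and $4Ng$ and $4Nt$. The breakpoints and $\delta$ are quotients of two such numbers. All numerators and denominators therefore have $O(\log(1/\varepsilon))=O(n\log(nU))$ bits.

**The pivots.** Let $H$ be the matrix of the current equations, initially the identity. Store $\det H$ and the columns $\gamma_1,\dots,\gamma_d$ of its adjugate. The stored entries are integers of absolute value at most $D$, since $H$ consists of unit rows and rows of $A$. The right-hand sides are multiples of $\varepsilon^4$ of magnitude at most $1/\varepsilon$. Hence the coordinates of the current point also have $O(n\log(nU))$ bits.

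The line in step $k$ has direction $\gamma_k$, and a ratio test finds the new row $a$. The new determinant is $a\gamma_k$. The column $\gamma_k$ is unchanged, and each other column becomes

$$\frac{(a\gamma_k)\gamma_\ell-(a\gamma_\ell)\gamma_k}{\det H},$$

as one checks by multiplying with the new matrix. So a pivot takes $O(m^2)$ operations, and all $d$ pivots take $O(m^3)=O(n^4m)$.

Together with Corollary 4, this proves the theorem when $E$ is strongly connected.

## 6. Markets that are not strongly connected

This reduction is standard [Ja, DM, DGV]. In an equilibrium, $f$ is a circulation on $E$ with positive flow through every agent. So every agent must lie on a cycle.

Conversely, suppose that every agent lies on a cycle. Order the strongly connected components $C_1,C_2,\dots$ so that arcs between components go forward. Solve each component separately. A single agent has a loop, and buys her own good at price 1. By Cramer's rule, the prices found in $C_k$ lie in $[1,M_k]$ for an integer $M_k\le(|C_k|U)^{O(|C_k|)}$.

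Multiply the prices and payments in $C_k$ by $\lambda_k=\prod_{\ell<k}(UM_\ell)$, an integer of $O(n\log(nU))$ bits. An agent in $C_k$ then gets utility at least $1/(\lambda_kM_k)$ per unit of money in her own component. Later components offer her at most $U/\lambda_{k+1}=1/(\lambda_kM_k)$, and earlier ones offer her nothing. The combined prices and payments are therefore an equilibrium. Summing the costs over the components completes the proof of the theorem. ∎
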